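\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb R}
\newcommand\X{\mathbb X}
\newcommand\W{\mathbb W}
\newcommand\cB{\mathcal B}
\newcommand\cM{\mathcal M}
\newcommand\fC{\mathfrak C}
\newcommand\eps{\epsilon}
\newcommand\pd{\partial}
\newcommand\db{\bar\partial}
\newcommand\pr{\operatorname{pr}}
\newcommand\ind{\operatorname{ind}}

\begin{document}
\title{Polyfold Fredholm Theory for Strip Shrinking and Figure Eight Bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the polyfold description of strip shrinking in quilted Floer theory. Quilts of positive width and quilts of width zero with any number of figure eight bubbles form a single M-polyfold with boundary. The Cauchy--Riemann operator is an sc-Fredholm section over it, and its zero set is the moduli space with the Gromov topology. We assume neither monotonicity nor transversality of moduli spaces. The construction rests on a general theorem that turns uniform estimates in degenerating norms into sc-retracts and sc-Fredholm sections, without anti-gluing. This solves a problem that Bottman and Wehrheim left open even in the absence of bubbles.
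\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper shows that an adiabatic limit, together with the bubbles that it creates, can be a Fredholm problem in the sense of polyfold theory \cite{HWZ}. We treat the limit that underlies the functoriality of Fukaya categories.

\begin{example}\label{ex}
Let $M,N$ be closed symplectic manifolds with compatible almost complex structures $J,J_N$. Put $\hat M=M^-\times N$ and $\hat J=(-J,J_N)$, and let $\pr:\hat M\to M$ be the projection. Fix closed Lagrangians $L'\subset M$, $K\subset N$, $\Lambda\subset\hat M$ with $\Lambda\pitchfork M\times K$. Then $\pr$ restricts to a Lagrangian immersion of $L:=\Lambda\cap(M\times K)$, the {\bf geometric composition}. We assume that it is either an embedding or has only clean double points, and that it meets $L'$ transversely and away from the double points. Fix $x^\pm\in L\cap\pr^{-1}(L')$.
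\begin{itemize}
\item[{\bf [Q]}] A {\bf quilt of width} $\eps\in(0,1]$ is a pair $x=(u,v)$, consisting of a thick part $u:\R\times[0,1]\to M$ and a thin part $v:\R\times[0,\eps]\to\hat M$. It converges to $(\pr x^\pm,x^\pm)$ as $s\to\pm\infty$ and satisfies
\begin{equation}\label{bc}
v(s,0)\in\{u(s,0)\}\times K,\qquad v(s,\eps)\in\Lambda,\qquad u(s,1)\in L'.
\end{equation}
We set $\db x=(\pd_tu-J\pd_su,\ \pd_tv-\hat J\pd_sv)$.
\item[{\bf [8]}] A {\bf figure eight} is a nonconstant pair $u:\R\times[0,\infty)\to M$, $v:\R\times[0,1]\to\hat M$, up to translation in $s$. It satisfies the first two conditions of \eqref{bc} with $\eps=1$, the map $u$ has a limit at infinity, and $v$ converges to points of $L$ as $s\to\pm\infty$.
\item[{\bf [0]}] A {\bf quilt of width zero} consists of $n\ge0$ points $a_1<\dots<a_n$, a map $u:\R\times[0,1]\to M$ with $u(s,1)\in L'$, a lift $v:\R\setminus\{a_i\}\to L$ of $u(\cdot,0)$, and figure eights $x_i$ whose limits are the one-sided limits $v(a_i\pm0)$. The asymptotic conditions are those of [Q]. It also carries a vector field $b(s,\tau)\in T_{v(s)}\hat M$, $\tau\in[0,1]$, which records the limit of $\pd_tv(s,\eps\tau)$. We set $\db x=(\pd_tu-J\pd_su,\ b-\hat J\pd_sv,\ \db x_1,\dots,\db x_n)$.
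\end{itemize}
For $M=M_0^-\times M_2$, $N=M_1^-\times M_1$, $K$ the diagonal, $\Lambda=L_{01}\times L_{12}$, and $L'=L_0\times L_2$, this is the folded form \cite{WW}, \cite[\S3.1]{AFT} of three strips whose middle one shrinks.
\end{example}

Let $\cM$ be the set of finite energy solutions of $\db x=0$ of all widths $\eps\in[0,1]$. For holomorphic figure eights of finite energy, the limits in [8] exist by \cite[Thm.~2.2]{B}. A sequence $x^\nu$ {\bf Gromov converges} to a quilt of width zero if $\eps^\nu\to0$ and there are points $a_i^\nu\to a_i$ such that
\begin{itemize}
\item $x^\nu\to(u,v)$ locally uniformly away from the $a_i$;
\item $x^\nu(a_i^\nu+\eps^\nu\,\cdot\,)\to x_i$ locally uniformly;
\item the oscillation of $x^\nu$ on each remaining neck and end becomes arbitrarily small.
\end{itemize}
If $\eps^\nu=0$, the rescaled maps are replaced by translates of the $n$ figure eights of $x^\nu$. At positive limit width, convergence means uniform convergence after rescaling the thin strip.

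Bottman and Wehrheim \cite{BW} argued that figure eights appear in any number in the top stratum of the boundary $\eps=0$. They predicted the algebraic consequences on the assumption that these moduli spaces have a polyfold description. In \cite[\S1]{AFT} they report that they were unable to find one, even without bubbles, and call it a broken dream. They identify two obstacles: the lift from $\eps=0$ to $\eps>0$ is only densely defined, and there is no analogue of anti-gluing along which to extend the equation to the ambient space of a retract. We remove both.

\begin{theorem}\label{main}
Let $\cB$ be the set of all quilts of width $\eps\in[0,1]$, not necessarily holomorphic, with the Sobolev regularity and decay of \S\ref{ss:norms}.
\begin{enumerate}
\item[(i)] $\cB$ is a tame M-polyfold modelled on retracts of sc-Hilbert spaces, with the usual sc-manifold structure on $\{\eps>0\}$. Its boundary is $\{\eps=0\}\cup\{\eps=1\}$, and it has no corners.
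\item[(ii)] $\db$ is an sc-Fredholm section of a strong bundle $\mathcal E\to\cB$.
\item[(iii)] $\db^{-1}(0)=\cM$, and a sequence in $\cM$ converges in $\cB$ if and only if it Gromov converges.
\item[(iv)] If $x^-\ne x^+$, there is a function $\mathfrak m:\cB\to\R$ such that $(\db,\mathfrak m)$ is sc-Fredholm and its zero set is the quotient $\cM/\R$ by translation.
\end{enumerate}
\end{theorem}

The implicit function and perturbation theorems of \cite{HWZ} now apply without modification.

\begin{corollary}\label{cor}
{\rm(a)} Each point of width zero in $\cM$, with any number of figure eights, has a neighbourhood homeomorphic to the zero set of a $\mathcal C^\infty$ map $f:U\to\R^q$. Here $U$ is a finite dimensional manifold with boundary defining function $1/|\log\eps|$.

{\rm(b)} Let $x^-\ne x^+$, and let $\cB'$ be a union of components of $\cB$ in which $(\db,\mathfrak m)$ has compact zero set. Then arbitrarily small sc$^+$ perturbations turn this zero set into a compact smooth cobordism between the perturbed moduli space of width one and the disjoint union over $n\ge0$ of the perturbed moduli spaces of width zero with $n$ figure eights.
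\end{corollary}

The proof has an abstract part that does not mention quilts.

\smallskip\noindent
{\bf Simplified Definition:} An {\bf adiabatic scale} is a scale of Hilbert spaces with $\eps$-dependent norms, together with a limit scale for $\eps=0$ and uniformly bounded maps in both directions. These maps are inverse to each other up to an error $O(\eps^\delta)$, at the cost of one level.
\smallskip

Theorem~\ref{abstract} shows that every adiabatic scale is an sc-retract. It also shows that uniform estimates and equality of indices imply the sc-Fredholm property. Adiabatic limits and gluing both fit this definition, which allows us to treat them at the same time.

\begin{remark}[Prior results]
Wehrheim and Woodward \cite{WW} analyzed strip shrinking for transverse moduli spaces of dimension zero when monotonicity excludes bubbles. Bottman \cite{B} proved higher order estimates that are uniform in the width. We follow these papers in the use of folding, of adapted connections, and of the trace estimate \eqref{trace}. The closest work is \cite{AFT}. It constructs abstract finite dimensional reductions that are continuous in $\eps$, and sketches their application to strip shrinking without bubbles. The hypotheses of Theorem~\ref{abstract}(c) and the stabilized operator in its proof are modelled on that paper.

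On the polyfold side, our retraction develops the escaping bump function example of \cite{HWZ10}, and is an instance of imprinting \cite{FH}. A related Fredholm criterion appears in \cite{W}. Xu \cite{Xu} glues affine vortices in an adiabatic limit by classical methods. The composition theorems of \cite{LL,F} avoid strip shrinking, and do not describe $\cM$.
\end{remark}

\begin{remark}[Scope]
The space $\cB$ contains no broken strips and no disk, sphere, or squashed eight bubbles. We prove no compactness theorem and do not discuss orientations. Thus the symplectic $(A_\infty,2)$-category of \cite{BW2} is not constructed here.

Also, the fibre at $\eps=0$ is slightly larger than the one envisaged in \cite{AFT}, because of the variable $b$. The equation determines $b$, so it does not affect the zero set. We keep it because the norms on $\mathcal E$ can then dominate the supremum norm, which we use to show that $\mathcal E$ is a strong bundle.
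\end{remark}

We state the abstract theorem in \S\ref{s:scales}, deduce Theorem~\ref{main} and Corollary~\ref{cor} from it in \S\ref{s:quilts}, and prove it in \S\ref{s:proofs}.

\section{Adiabatic Scales}\label{s:scales}

We write $\eps=e^{-R}$ and $r=1/R$, so that the limit is $R=\infty$. A quantity is {\bf negligible} if it is $O(e^{-\delta R})$ for some $\delta>0$. A family of maps is bounded, or negligible, {\bf from level $m'$ to level $m$} if the level $m$ norms of its values are so, uniformly over arguments that are bounded on level $m'$.

Our scales have levels $m\ge0$, but level $0$ is auxiliary. \emph{All statements of sc-calculus refer to the levels $m\geq 1$.}

\begin{definition}\label{d:scale}
An {\bf adiabatic scale} consists of
\begin{itemize}
\item sc-Hilbert spaces $X=(X_m)$ and $X^\infty=(X_m^\infty,\|\cdot\|_{\infty,m})$;
\item Hilbert norms $\|\cdot\|_{R,m}$ for $R_0\le R<\infty$ that define the topology of $X_m$;
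\item linear maps $E_R:X^\infty\to X$ and $P_R:X\to X^\infty$.
\end{itemize}
All norms increase with $m$, and we require the following for some constants $C_m,\theta_m>0$.
\begin{itemize}
\item[] {\bf [Slow Variation]} $\|x\|_{R,m}\le C_m\|x\|_{R',m}$ for $|R-R'|\le1$.
\item[] {\bf [Interpolation]} $\|x\|_{R,m}\le C_m\|x\|_{R,0}^{\theta_m}\|x\|_{R,m+1}^{1-\theta_m}$ for $R\le\infty$.
\item[] {\bf [Bounded Transfer]} On each level, $E_R$ and $P_R$ are smooth in $R$ in the operator norm. They and each of their $R$-derivatives are uniformly bounded.
\item[] {\bf [Approximate Inverses]} $1-E_RP_R$ and $1-P_RE_R$ are negligible from level $1$ to level $0$.
\end{itemize}
We write $X^R$ for $X$ with the norms $\|\cdot\|_{R,m}$, usually omit $R$ from the norms, and put $E_\infty=P_\infty=1$.
\end{definition}

Direct sums of adiabatic scales are adiabatic scales, and so are finite dimensional spaces. By [Interpolation], so is the shift $X^{+}=(X_{m+1})_{m\ge0}$.

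\begin{definition}\label{d:adm}
Let $X,Y$ be adiabatic scales and $x_0\in X_1^\infty$. Consider maps $F_R(p,\cdot)$ from $\{x\in X_0^R:\|x-E_Rx_0\|_0<c\}$ to $Y_0^R$, for large $R\le\infty$ and $p$ in a finite dimensional ball. We regard $\pd^{k,l,j}F:=\pd_R^k\pd_p^lD_x^jF$ as a function of $R,p,x$, and $j$ vectors, where $k=0$ if $R=\infty$. The family is {\bf admissible} near $x_0$ if it has the following properties.
\begin{itemize}
\item[] {\bf [Consistency]} $F_R(p,E_Rx)-E_RF_\infty(p,x)$ is negligible from level $1$ to level $0$.
\item[] {\bf [Uniform Bounds]} For all $m\geq 0$, each $\pd^{k,l,j}F$ is bounded from level $m+k+l$ to level $m$. It is jointly continuous between these levels, both for $R<\infty$ and for $R=\infty$.
\item[] {\bf [Dependence on $R$]} Either the family is {\bf lossless}, meaning that [Uniform Bounds] holds from level $m$ to level $m$, or all derivatives with $k\ge1$ are negligible from level $m+k+l$ to level $m$.
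\end{itemize}
\end{definition}

We recall the Fredholm notion of \cite[\S3.1]{HWZ} in the case where base and bundle are cut out by sc-smooth families of linear projections $\pi_r$ and $\pi_r^*$. Such families are called splicings, and their retracts are tame. A {\bf filled version} of a section germ $f$ at $0$ is an sc-smooth extension $g$ to the ambient space with two properties: $(1-\pi_r^*)g$ vanishes only on the retract, and its linearization at $0$ maps $\ker\pi_0$ isomorphically onto $\ker\pi_0^*$. The germ is {\bf sc-Fredholm} if in some chart, after subtracting an sc$^+$ section with value $g(0)$ at $0$, a filled version takes the form
\[
(q,w)\mapsto\bigl(A(q,w),\,w-B(q,w)\bigr).
\]
Here $q$ and $A$ are finite dimensional, and on each level $B(q,\cdot)$ has arbitrarily small Lipschitz constant near $0$. An sc-smooth section is sc-Fredholm if it is such a germ at every smooth point and is {\bf regularizing}: whenever $x$ lies on level $m$ and $f(x)$ lies on level $m+1$, then $x$ lies on level $m+1$.

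\begin{theorem}\label{abstract}
{\rm(a)} For an adiabatic scale $X$, the set $\bigcup_{0\le r<r_0}\{r\}\times X^{1/r}$ is the retract of a splicing in an sc-Hilbert space. Over $r>0$ it has the product structure. Moreover, $(r,x)\to(0,x_0)$ on level $m$ if and only if $r\to0$ and $\|x-E_Rx_0\|_{R,m}\to0$.

{\rm(b)} Admissible families are sc-smooth in $(r,p,x)$.

{\rm(c)} Let $F$ be lossless, without parameter $p$, and admissible near a smooth point $x_0$. Suppose that $D_R:=DF_R(E_Rx_0)$ is an sc-Fredholm operator for $R<\infty$, and that for each $m\ge1$
\begin{equation}\label{ue}
\|x\|_{m}\le C_m\bigl(\|D_Rx\|_{m}+\|x\|_{0}\bigr)\qquad\text{for all large finite }R.
\end{equation}
Then $D_\infty$ is Fredholm on level $1$, and $\ind D_\infty\ge\ind D_R$. If equality holds, then $F$ is an sc-Fredholm germ at $(0,x_0)$.
\end{theorem}

\section{Strip Shrinking with Figure Eight Bubbles}\label{s:quilts}

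At fixed positive width, and for the map $u$ at width zero, we are dealing with ordinary Cauchy--Riemann problems with Lagrangian boundary conditions. We freely use their classical elliptic theory.

\subsection{Domains, Charts, and Norms}\label{ss:norms}

Fix $n\ge0$. A {\bf marked quilt} is either a quilt of positive width together with a tuple $a=(a_1<\dots<a_n)$, or a quilt of width zero with $n$ figure eights that are parametrized and allowed to be constant. Marked quilts form a set $\cB_n$.

Choose diffeomorphisms $\psi_a$ of $\R$, smooth in $a$, with $\psi_a(i)=a_i$. We take them to be translations near each $i$ and the identity near $\pm\infty$, locally uniformly in $a$. After pulling back by $(s,t)\mapsto(\psi_a(s),t)$, the marked points are $1,\dots,n$, and $\db=\pd_t-\lambda_aJ\pd_s$ with $\lambda_a=1/\psi_a'$. Here and below $J$ stands for $J$ or $\hat J$. We write $z=(s,t)$, use $\tau=t/\eps$ on the thin strip, and use $z'=(z-i)/\eps$ as the coordinate of the $i$-th figure eight.

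\smallskip\noindent{\bf Geometry.}
Fix a function $\rho_0\le1$ on the thick strip, smooth and positive away from the points $i$. It equals $|z-i|$ for $|z-i|\le\frac14$, and equals $1$ for $s\notin[0,n+1]$. Fix a smooth $\rho_1\ge1$ with $\rho_1(z')=|z'|$ for $|z'|\ge2$. For small $\eps$, let $\rho=\eps\rho_1(z')$ on $\{|z-i|\le\frac14\}$ and $\rho=\rho_0$ elsewhere. On the thin strip put $\rho(s,t)=\rho(s,0)$. The {\bf local width}, the {\bf depth}, and the rescaled derivatives are
\[
w=\eps/\rho,\qquad d=\operatorname{dist}(s,[0,n+1])+\min\{\log\tfrac1\rho,\log\tfrac1w\},\qquad V=(V_1,V_2)=(\rho\pd_s,\rho\pd_t).
\]
We use the metrics $\rho^{-2}(ds^2+dt^2)$ on the thick part and $\rho^{-2}ds^2+d\tau^2$ on the thin part, and denote their gradients by $\nabla$.

For $R=\infty$ the same formulas give $w=1/\rho_1$ and $d=\log\rho_1$ on the figure eights. On the main component we put $\rho=\rho_0$, $w=0$, and $V_2v=\rho b$. Thus $\pd_\tau v=wV_2v$ for all $R\le\infty$. The regions $\{d\le R/3\}$ of the domains for $R$ and $\infty$ are identified, by $(s,t,\tau)$ on the main part and by $z'$ on the figure eights.

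For large $T$, the set $\{d\ge T\}$ consists of {\bf tubes}: two ends and $n$ necks. For $R=\infty$ each neck splits into two. In logarithmic polar coordinates $(\sigma,\vartheta)$, the thick part of a neck is a strip of width $\pi$. We have $w\le e^{-T}$ on the necks and $w=\eps$ on the ends.

\smallskip\noindent{\bf Charts.}
There are torsion-free connections on $M$ and $\hat M$ for which $L'$, $\Lambda$, and $M\times K$ are totally geodesic and $\pr|_{M\times K}$ is affine. To see this, note that $L'$ and the sheets of $L$ are simultaneously linear in local charts of $M$. A partition of unity gives a connection on $M$ that makes them all totally geodesic. Near a point of $L$ we can write $\hat M=M\times\R^e\times\R^{e'}$, so that $M\times K=M\times\R^e\times0$ compatibly with $\pr$, and $\Lambda=(\text{a sheet})\times0\times\R^{e'}$. The product connection works there, and local solutions near other points are immediate. The conditions on the connection on $\hat M$ are convex, so a second partition of unity finishes the construction.

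A {\bf centre} is a smooth marked quilt $x_*$ of width zero, with $b=0$, that is locally constant on $\{d\ge T_0\}$ for some $T_0$. It defines a marked quilt for every large $R$. By cutting off and smoothing, every marked quilt of width zero is $\mathcal C^0$-close to a centre, disregarding $b$.

We write nearby quilts as $\exp_{x_*}\xi$, with $\xi=(\xi_u,\xi_v)$ and $\sup|\xi|$ less than a fixed small constant. For $R=\infty$, the field $V_2\xi_v=(D\exp)^{-1}\rho b$ on the main component is part of the datum $\xi$. We use frames along $x_*$ that are locally constant on the tubes and independent of $\tau$ on the main part. The conditions \eqref{bc} become linear:
\begin{equation}\label{lbc}
\xi_v|_{\tau=0}\in T(M\times K),\quad \pr\xi_v|_{\tau=0}=\xi_u|_{t=0},\quad \xi_v|_{\tau=1}\in T\Lambda,\quad \xi_u|_{t=1}\in TL'.
\end{equation}
By a {\bf constant} on a tube we mean a locally constant section that satisfies \eqref{lbc}. On the ends, the only constant is $0$.

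By transversality there is a bundle map $A:T\hat M|_L\to T(M\times K)$ such that $1-A$ takes values in $T\Lambda$. Put $\beta=w\int_0^\tau V_2\xi_v$ and $\beta_1=\beta|_{\tau=1}$. Wherever $x_*$ is independent of $\tau$, the first three conditions of \eqref{lbc} are equivalent to
\begin{equation}\label{solve}
\xi_v=\ell+\beta-A\beta_1,\qquad \xi_u|_{t=0}=\pr(\ell-A\beta_1),\qquad \ell(s)\in TL .
\end{equation}
Hence the component $\xi_u^\perp$ of $\xi_u|_{t=0}$ normal to $\pr TL$ is linear in $\beta_1$. Since $\pr$ is injective on $TL$, we also have
\begin{equation}\label{trace}
|\xi_v(s,\tau)|\le C\Bigl(|\xi_u(s,0)|+w\int_0^1|V_2\xi_v|\,d\tau\Bigr).
\end{equation}

\smallskip\noindent{\bf Norms.}
Consider the operators $J\pd_\vartheta$ on $[0,\pi]$ whose boundary conditions are two sheets of $L$ through a point, possibly equal. By cleanness and compactness, their nonzero eigenvalues stay away from $0$. The asymptotic operators at $x^\pm$ have a spectral gap that is uniform in $\eps\in[0,1]$, because \eqref{solve} and transversality give a uniform Poincar\'e inequality on the cross section. Choose $0<\delta_0<\delta_1<\dots<\delta_\infty$ such that $4\delta_\infty$ lies below all these gaps.

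Cover the tubes by segments of unit length, and the rest of the domain by a fixed finite number of sets. We call these sets {\bf pieces} $Q$. A piece contains the thin part over its seam, and $Q^+$ is a slight enlargement of $Q$. With $w$ and $d$ evaluated at a point of $Q$, put
\[
|y|_{m,Q}^2=\|y_u\|^2_{H^{m+3}(Q)}+\|y_v\|^2_{H^{m+2}(Q)}+w\|y_v\|^2_{H^{m+3}(Q)},\qquad
\|y\|_{m}^2=\sum_Qe^{2\delta_md}|y|^2_{m,Q}.
\]
Let $Y_m^R$ be the space of sections with $\|y\|_m<\infty$. Let $X_m^R$ be the space of sections $\xi$ that satisfy \eqref{lbc}, tend to $0$ at the ends, and have finite norm $\|V\xi\|_m$. For $R=\infty$ we also require that the limits of $\xi$ match at the nodes. For finite $R$, the spaces $X_m^R$ and $Y_m^R$ are the usual exponentially weighted spaces of class $H^{m+4}$ and $H^{m+3}$. The quilts in $\cB$ and $\cB_n$ are those of level $1$.

The following inequalities are uniform in $R$ and $Q$. The first holds because $\sum_Qe^{-2\delta_0d}$ is bounded. The others follow from $\pd_\tau=wV_2$ and the usual interpolation and Gagliardo--Nirenberg--Moser inequalities, applied to each summand of $|\cdot|_{m}=|\cdot|_{m,Q}$.
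\begin{gather}
\sup|\xi|\le C\|V\xi\|_0,\qquad |\xi|_{m+1}\le C(|V\xi|_m+\|\xi\|_{L^2(Q)}),\qquad |\xi|_m\le\theta|V\xi|_m+C_\theta\|\xi\|_{L^2(Q)},\label{sob}\\
\begin{gathered}
|fg|_m\le C(\sup|f|\,|g|_m+|f|_m\sup|g|),\qquad |\nabla\Phi(g)|_m\le C|\nabla g|_m,\\
|f\nabla g|_m\le C(\sup|f|\,|\nabla g|_m+|\nabla f|_m\sup|g|).
\end{gathered}\label{moser}
\end{gather}
Here $\theta>0$ is arbitrary, and in the middle inequality of \eqref{moser} the map $\Phi$ is smooth and $g$ is bounded. On a piece of a tube, the Poincar\'e inequality and \eqref{solve} give a constant $c$ with
\begin{equation}\label{poin}
\|\xi-c\|_{L^2(Q)}\le C\bigl(\|\nabla\xi_u\|_{L^2(Q)}+w|V\xi|_{0,Q}\bigr).
\end{equation}

\subsection{The Adiabatic Scales and Their Maps}

We identify the domains for finite $R$ by the flow of
\[
dz/dR=-\chi\bigl(|z-i|/\sqrt\eps\bigr)(z-i),
\]
where $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. On the thin strip this flow acts on $s$ and fixes $\tau$. It preserves the coordinate $z$ on the main side of each neck and the coordinate $z'$ on the other side. It therefore moves only a zone of bounded length at depth about $R/2$, and it preserves $x_*$.

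The flow maps between parameters at distance at most $1$ are uniformly bounded in $\mathcal C^\infty$, together with their $R$-derivatives. They change $d$ and $\log w$ by bounded amounts. They take $V_1,V_2$ to linear combinations of $V_1,V_2$ with $\mathcal C^\infty$-bounded coefficients.

\begin{lemma}\label{l:scales}
$X$ and $Y$ are adiabatic scales. On $\{d\le R/5\}$, the maps $E_R$ and $P_R$ change $\xi$, $V\xi$, and $y$ by negligible amounts in the supremum norm, for arguments that are bounded on level $1$.
\end{lemma}

\begin{proof}
The inclusions between levels are compact by Rellich's theorem and the growth of the weights. Smooth points are dense, by cutting off to constants on the tubes and then smoothing. [Slow Variation] was just observed. [Interpolation] holds on each piece for all small $\theta_m$. It holds globally by H\"older's inequality once $\delta_m\le\theta_m\delta_0+(1-\theta_m)\delta_{m+1}$.

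\smallskip\noindent{\bf Truncation.}
Both $E_R$ and $P_R$ start with the same truncation. Let $\chi_R=\chi(d-R/4)$ on the necks and $\chi_R=1$ elsewhere. We replace $y$ by $\chi_Ry$, and $\xi$ by $\chi_R\xi+(1-\chi_R)c$. To define $c$ on a neck, average $\xi_u$ and the two parts of $\xi_v$ against a smooth bump at depth $R/4$ on the main side, and project the result linearly to the constants. On the part of the neck of depth at least $R/4$ we have $|\xi-c|\le Ce^{-\delta_mR/4}\|V\xi\|_m$. Hence the truncation and its $R$-derivatives are uniformly bounded on each level.

A truncated section splits into a main part and a part on each figure eight. The latter are left unchanged. Where the main part is not constant, we have $w\le Ce^{-3R/4}$.

\smallskip\noindent{\bf The main part.}
We fix three standard operators on the main component, each of which enlarges supports by a bounded amount.
\begin{itemize}
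\item $S$ is mollification at the scale $e^{-R/8}$, built from extension operators and a partition of unity. It fixes locally constant sections. On each $H^k$, it and its $R$-derivatives are bounded, and they gain $j$ derivatives at the cost of a factor $e^{jR/8}$.
\item $\operatorname{ext}:H^{k-1/2}\to H^k$ extends boundary values to a collar of the thick part, for all $k\geq 1$.
\item $\Pi$ subtracts from $\xi_u$ the extensions of its components normal to $\pr TL$ and $TL'$.
\end{itemize}
On $Y$ we put $P_Ry=y$ and $E_Ry=(y_u,Sy_v)$.

On the main component, an element of $X^\infty$ is determined by the pair $(\xi_u,V_2\xi_v)$. We put $P_R\xi=(\Pi\xi_u,V_2\xi_v)$. To define $\xi'=E_R\xi$, let $V_2\xi_v'=SV_2\xi_v$, and let $\ell$ be the lift of $\Pi S\xi_u|_{t=0}$. Then define $\xi_v'$ by \eqref{solve}, and put $\xi_u'=\Pi S\xi_u-\operatorname{ext}(\pr A\beta_1)$.

These operations fix constants, so \eqref{poin} allows us to estimate them piece by piece. The map $P_R$ loses no derivative. In $E_R$, each term that loses $j\in\{1,2\}$ derivatives contains $S$ and a factor of at most $w^{j/2}$. Since $w^{1/2}e^{R/8}$ is bounded, [Bounded Transfer] follows.

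The last claim of the lemma holds for two reasons: $S-1$ is negligible from $H^{k+1}$ to $H^k$, and by \eqref{solve} all other corrections are linear in $\beta=O(w)$.

\smallskip\noindent{\bf Approximate inverses.}
We use the following principle.
\begin{equation}\label{principle}
\text{If $\|y\|_1$ is bounded and $\sup_{d\le R/5}|y|$ is negligible, then $\|y\|_0$ is negligible.}
\end{equation}
Indeed, for any $c>0$ the pieces with $d\ge cR$ contribute $O(e^{-(\delta_1-\delta_0)cR})$. On the other pieces we interpolate between the supremum norm and level $1$, which gives a negligible sum if $c$ is small. Applying \eqref{principle} to $y$ and to $V\xi$ proves [Approximate Inverses].
\end{proof}

The fibre of $\mathcal E$ over a quilt consists of the vector fields along it, that is, the possible values of $\db$. In a chart we represent such a field $y'$ by $y=\rho(D\exp)^{-1}y'\in Y$, with $\rho_1$ in place of $\rho$ on figure eights. Then $\db$ becomes
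\begin{equation}\label{F}
F_R(a,\xi)=V_2\xi-\lambda_aJ(z,\xi)V_1\xi+B(a,z,\xi).
\end{equation}
On deep tubes, $\lambda_a=1$, $B=0$, and $J$ is independent of $z$.

A change of centre has the form $(\xi,y)\mapsto(\Psi(z,\xi),\Phi(z,\xi)y)$. The smooth maps $\Psi,\Phi$ are independent of $z$ on deep tubes, and of $\tau$ on the main part.

For $\alpha\in\R^n$ we define the {\bf change of marking} $G_\alpha:\cB_n\to\cB_n$. At positive width it replaces $a$ by $a+\eps\alpha$. At width zero it replaces each $x_i$ by $x_i(\cdot+\alpha_i)$.

\begin{lemma}\label{l:maps}
The family $F:\R^n\oplus X\to Y$ and the changes of centre are lossless and admissible. The maps $G_\alpha$ are admissible with parameters $(a,\alpha)$. The induced bundle maps are admissible both on $X\oplus Y$ and on $X\oplus Y^+$.
\end{lemma}

\begin{proof}
By \eqref{moser}, the norms $|\cdot|_{m,Q}$ are uniformly submultiplicative. By \eqref{sob}, we have $|\xi|_{m+1,Q}\le C\|V\xi\|_m$. So for $\xi$ on level $m$, multiplication by a smooth function of $(z,\xi)$ is uniformly bounded on both $Y_m$ and $Y_{m+1}$, with all its derivatives in $\xi$. This gives the lossless bounds for $F$ and $\Phi$, since $\pd_R$ acts only on the coefficients of $V$.

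For $\Psi$ we use $V\Psi(z,\xi)=\pd_\xi\Psi\cdot V\xi+(V\Psi)(z,\xi)$. The last term vanishes on the tubes, and its $V_2$ component vanishes on the thin main part. So it contains no unbounded factor $w^{-1}$.

On $\{d\le R/5\}$, each of these maps is given by the same pointwise formula for $R$ and for $\infty$. Thus [Consistency] follows from Lemma~\ref{l:scales} and \eqref{principle}.

The map $G_\alpha$ is given by pointwise formulas of the same kind, applied to $\xi\circ\gamma$ and $y\circ\gamma$, where $\gamma=\psi_a^{-1}\psi_{a+\eps\alpha}$ acts on $s$. Its only dependence on $R$ is through $\gamma$ and $\rho/(\rho\circ\gamma)$. In the coordinates of a piece, these differ from the identity and from $1$ by $O(w)$, with all derivatives in $z,R,a,\alpha$. Each derivative in $R,a,\alpha$ costs at most one level, which proves [Uniform Bounds].

On the figure eight side of the moving zone, $\gamma$ is the translation $z'\mapsto z'+\alpha_i$, which does not depend on $R$. Everywhere else $w\le C\sqrt\eps$. So the $R$-derivatives are negligible. [Consistency] follows as before, because $V\xi$ and $y$ are Lipschitz on level $1$. Finally, the new marking $a+\eps\alpha$ is smooth in $(r,a,\alpha)$.
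\end{proof}

By Theorem~\ref{abstract}, these charts are sc-smoothly compatible, and the bundle transitions are strong. At positive width they differ from the usual charts by smooth families of reparametrizations, which are sc-smooth (for instance by Lemma~\ref{l:crit}). We obtain an atlas on $\cB_n$ in which $(\alpha,x)\mapsto G_\alpha x$ is sc-smooth, and in which convergence implies uniform convergence.

\subsection{Forgetting the Marking}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Let $x\in\cB_n$ have width zero and nonconstant figure eights. Each $x_i$ has an interior point $z_i$ with $\pd_sx_i(z_i)\ne0$, since otherwise it would equal its limit as $s\to\infty$. In a chart containing $x$, choose functions $h_i$ on the target that are affine in the coordinates $\exp_{x_*(z_i)}$ and satisfy
\[
h_i(x_i(z_i))=0,\qquad \pd_s(h_i\circ x_i)(z_i)\ne0.
\]
The {\bf slice} $\mathcal S$ is the set of marked quilts near $x$ on which each $h_i$ vanishes at $z'=z_i$. Since $E_R$ and $P_R$ do not change the values at $z_i$, it is modelled on the sum of $\R^n$ and an adiabatic scale of codimension $n$ in $X$.

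For $x'$ near $x$ there is a unique small $\alpha(x')$ with $G_{\alpha(x')}x'\in\mathcal S$. By the classical implicit function theorem, $\alpha$ is a $\mathcal C^{m+1}$ function of the $H^{m+3}$ restriction of $x'$ to neighbourhoods of the $z_i$, for each $m$. It is therefore an sc-smooth function of this restriction \cite[\S1.2]{HWZ}. The restriction is a lossless admissible map to an $R$-independent scale. So $x'\mapsto G_{\alpha(x')}x'$ is an sc-smooth retraction onto $\mathcal S$ that preserves the underlying quilt.

\smallskip\noindent{\bf Claim.}
\emph{Let $x^\nu$ lie in a small closed ball of $\mathcal S$. Suppose that other markings $\tilde x^\nu$ of the same quilts converge to a marked quilt of width zero with nonconstant figure eights. Then both markings have $n$ points, and $x^\nu=G_{\alpha^\nu}\tilde x^\nu$ with $\alpha^\nu$ bounded.}

At positive width, each of the two markings gives a bound $\eps|\pd_sx^\nu|\le Cw$. Each also gives a lower bound $\eps|\pd_sx^\nu|\ge c>0$ at its own points $z_i$. Now $w\to0$ at points whose distance from the marked points, divided by $\eps$, tends to infinity. So each marked point of either marking lies within $O(\eps)$ of a marked point of the other. Distinct points of one marking stay apart, which proves the claim. At width zero the same argument applies on each figure eight.

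\smallskip\noindent{\bf Atlas.}
A small slice injects into $\cB$. Otherwise there are $x^\nu\ne\tilde x^\nu$ in $\mathcal S$ that converge to $x$ and have the same underlying quilts. By the claim we may assume $\alpha^\nu\to\alpha$, and then $G_\alpha x=x$. A figure eight is not periodic, so $\alpha=0$. Uniqueness of the small shift gives $\alpha^\nu=0$, a contradiction.

If two slices share a quilt of width zero, then nearby their transition map is some $G_\alpha$ followed by the retraction. At positive width, the same implicit function argument shows that a slice is locally the graph of an sc-smooth marking $a(x)$ over an open set of quilts. So the slices and the usual charts form an sc-smooth atlas on $\cB$. By Lemma~\ref{l:maps}, the transition maps lift to strong bundle maps of $\mathcal E$. Each slice has the single boundary coordinate $r$.

\smallskip\noindent{\bf Topology.}
A small closed ball in a slice is closed in $\cB$. Indeed, if a sequence in the ball converges in $\cB$, then a subsequence converges in $\cB_n$ to a marking of the same limit. This follows from the claim if the limit has width zero, and from convergence of the marked points otherwise. By uniform convergence, the marked limit lies in the same chart, and hence in the ball. Small closed balls at positive width are closed because $\eps$ is continuous. Thus $\cB$ is Hausdorff and regular.

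Each $\cB_n$ is second countable, so countably many slices cover $\{\eps=0\}$. Hence $\cB$ is second countable, and therefore metrizable and paracompact.
\end{proof}

\subsection{Uniform Estimates}

For a section $\zeta$ in the chart, write $D^\zeta\xi=V_2\xi-\lambda_aJ(z,\zeta)V_1\xi$. All constants below are locally uniform in $a$.

\begin{lemma}\label{l:local}
Let $m\ge1$, and suppose $|\zeta|_{m,Q^+}+\sup_{Q^+}|V\zeta|\le A_0$. If $\xi$ is locally of level $m$ and satisfies \eqref{lbc}, then
\[
|V\xi|_{m,Q}\le C\bigl(|D^\zeta\xi|_{m,Q^+}+|\xi|_{m,Q^+}\bigr).
\]
The constant is independent of $R\le\infty$ and $Q$. The same holds with $-J$ in place of $J$.
\end{lemma}

\begin{proof}
The estimate is classical away from the seam, and when $w$ is bounded below. For $w=0$ it is the classical estimate for $\xi_u$, combined with the trace theorem and the equation for $V_2\xi_v$. So let $w>0$ be small. After a $\tau$-independent change of frames, the conditions \eqref{lbc} have constant coefficients. We rescale $(s,t)$ by a constant so that the piece has unit size.

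\smallskip\noindent{\bf Constant coefficients.}
Suppose that $\xi$ has compact support and that $J$ is frozen at a point $(\pr\ell,\ell)$ with $\ell\in TL$. Rescaling $s$ removes $\lambda_a$. Then $J$ is compatible with symplectic forms for which the conditions \eqref{lbc} are Lagrangian. So the boundary terms in the energy identity cancel, and for $y=\pd_t\xi-J\pd_s\xi$ we have
\[
\int\bigl(|\pd_s\xi|^2+|\pd_t\xi|^2\bigr)\,ds\,dt=\int|y|^2\,ds\,dt,
\]
where both integrals run over both parts. On the thin part $ds\,dt=w\,ds\,d\tau$.

Apply this identity and \eqref{trace} to $\pd_s^k\xi$ for $k\le m+3$. This bounds
\[
\|\pd_s^k\xi_u\|_{H^1}+w^{1/2}\|\pd_s^{k+1}\xi_v\|_{L^2(ds\,d\tau)}+\|\pd_s^k\xi_v\|_{L^2(ds\,d\tau)}\le C|y|_m .
\]
So all terms of $|\pd_s\xi|_m$ that involve only $s$-derivatives are controlled. The others follow, by induction on the number of normal derivatives, from $\pd_t\xi_u=J\pd_s\xi_u+y_u$ and $\pd_\tau\xi_v=w(J\pd_s\xi_v+y_v)$. The equation then bounds $|\pd_t\xi|_m$, and we obtain $|V\xi|_m\le C|y|_m$.

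\smallskip\noindent{\bf Variable coefficients.}
Localize by cutoff functions $\phi$ that are supported in balls of radius $\varrho$ and depend only on $s$ on the thin part. By \eqref{solve}, on such a ball $\zeta$ is within $C(\varrho+w)$ of a point $(\pr\ell,\ell)$. By \eqref{moser}, the error from freezing the coefficients is at most
\[
C(\varrho+w)|V(\phi\xi)|_m+C_\varrho\sup|V_1(\phi\xi)|.
\]
For small $\varrho$ and $w$, the first term is absorbed. The second term and the commutator with $\phi$ are bounded by $C|\xi|_{m,Q^+}$, since $m\ge1$. Replacing the symplectic forms by their negatives gives the statement for $-J$.
\end{proof}

Next we allow any weight $\varpi=e^{f(d)}$ with $f(0)=0$ and $|f'|\le\delta_\infty$. We write $\|y\|_{\varpi,m}^2=\sum_Q\varpi^2|y|_{m,Q}^2$.

\begin{lemma}\label{l:global}
Let $\zeta$ satisfy the hypothesis of Lemma~\ref{l:local} on every piece. Suppose that on each tube $\{d\ge T\}$ it is within $o_T$ of a constant, where $o_T\to0$ as $T\to\infty$. Then for large $R\le\infty$,
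\[
\|V\xi\|_{\varpi,m}\le C\bigl(\|D^\zeta\xi\|_{\varpi,m}+\sup|\xi|\bigr)
\]
whenever the left side is finite. The constant and the lower bound on $R$ depend only on the chart, $m$, $A_0$, and $(o_T)$.
\end{lemma}

\begin{proof}
On a tube, let $J_0$ be the value of $J$ at the given constant. On the ends we read $(\sigma,\vartheta)$ as $(s,t)$. Every $\eta$ on the thick part of the tube with $\varpi\nabla\eta\in L^2$ satisfies
\begin{equation}\label{strip}
\|\varpi\nabla\eta\|_{L^2}\le C\bigl(\|\varpi(\pd_\vartheta\mp J_0\pd_\sigma)\eta\|_{L^2}+\|\varpi\eta^\perp\|_{H^1}\bigr)+C_T\|\eta\|_{H^1(d\le T+1)},
\end{equation}
for either sign. Here $\eta^\perp$ is the component of the boundary values normal to the Lagrangians, and $C$ is independent of $T$.

To prove this, subtract an extension of $\eta^\perp$ and cut off near $d=T$. Then split $\eta=\eta_0+\eta_1$ along the kernel of $J_0\pd_\vartheta$ and its orthogonal complement. The inequality for $\eta_0$ is immediate, since $\pd_\vartheta\eta_0=0$. For $\eta'=\varpi\eta_1$, the energy identity gives $\|\nabla\eta'\|=\|(\pd_\vartheta\mp J_0\pd_\sigma)\eta'\|$, and the spectral gap gives $4\delta_\infty\|\eta'\|\le\|\nabla\eta'\|$. So the term in which $\varpi$ is differentiated can be absorbed.

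We apply \eqref{strip} to $\xi_u$. On the tube, $J(\zeta)-J_0$ is small and $\|\xi_u^\perp\|_{H^1(Q)}\le Cw|V\xi|_{m,Q}$. Hence
\[
\|\varpi\nabla\xi_u\|_{L^2(d\ge T)}\le C\|D^\zeta\xi\|_{\varpi,m}+o(1)\|V\xi\|_{\varpi,m}+C_T\|\xi_u\|_{H^1(d\le T+1)},
\]
where $o(1)\to0$ as $T,R\to\infty$.

On a piece of a tube, $D^\zeta$ annihilates constants. So Lemma~\ref{l:local}, \eqref{sob}, and \eqref{poin} give
\[
|V\xi|_{m,Q}\le C|D^\zeta\xi|_{m,Q^+}+(\theta+C_\theta w)|V\xi|_{m,Q^+}+C_\theta\|\nabla\xi_u\|_{L^2(Q^+)}.
\]
On the other pieces we use Lemma~\ref{l:local} directly. Sum over all pieces, and choose first $\theta$ small and then $T$ and $R$ large. The remaining lower order terms live on a bounded number of pieces. By \eqref{sob} they are at most $\frac12\|V\xi\|_{\varpi,m}+C\sup|\xi|$.
\end{proof}

Let $\xi_0\in X^\infty$ be a smooth point, and put $\zeta=E_R\xi_0$. The linearization $D_R$ of \eqref{F} in $\xi$ at $\zeta$ differs from $D^\zeta$ by a term of order zero, whose coefficient is bounded in every norm $\|\cdot\|_m$. On level $m$ this term is at most $C\|V\xi\|_{m-1}$. So Lemma~\ref{l:global} and [Interpolation] give \eqref{ue}. By Theorem~\ref{abstract}(c), $D_\infty$ is Fredholm and $\ind D_\infty\ge\ind D_R$.

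\subsection{The Index}

\begin{lemma}\label{l:index}
$\ind D_\infty=\ind D_R$.
\end{lemma}

\begin{proof}
An element of $\ker D_\infty$ is determined by its values off the thin main part. Hence integration against test sections supported there defines a map $\kappa$ to $\R^q$ that restricts to an isomorphism on $\ker D_\infty$. Let $\fC$ be a complement of the image of $D_\infty$ that consists of smooth points. It suffices to show that
\[
(\xi,c)\mapsto(D_R\xi-E_Rc,\ \kappa\xi)
\]
is onto for some large $R$, since then $\ind D_R\ge q-\dim\fC=\ind D_\infty$. Suppose that it is not.

\smallskip\noindent{\bf The adjoint equation.}
Let $\omega$ be the pullback of the symplectic forms by $\exp_{x_*}$, evaluated at $\zeta$. Put $\langle\eta,y\rangle=\int\omega(\eta,y)\rho^{-2}ds\,dt$, integrated over both parts. By the classical theory at fixed $R$, there is a nonzero pair $(\eta,\mu)$ with $\mu\in\R^q$ and
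\[
\langle\eta,D_R\xi-E_Rc\rangle+\mu\cdot\kappa\xi=0\qquad\text{for all }\xi,c.
\]
The section $\eta$ is smooth and decays exponentially. It satisfies \eqref{lbc}, because these conditions are Lagrangian. It solves
\begin{equation}\label{adj}
\rho(V_2+\lambda_aJV_1)(\eta/\rho)+B'\eta=\varphi,
\end{equation}
where $|B'|_{1,Q}\le Ce^{-\delta_0d}$, and $\varphi$ has fixed compact support with $|\varphi|_{1,Q}\le C|\mu|$.

\smallskip\noindent{\bf An estimate for $\eta$.}
Put $\varpi=e^{-\delta_0d}$ and $\|\eta\|_-=\|V\eta\|_{\varpi,1}+\|\varpi\eta\|_{L^2}$. Lemma~\ref{l:local} for $-J$ and \eqref{sob} give $\|\eta\|_-\le C(|\mu|+\|\varpi\eta\|_{L^2})$. Where $w$ is small, \eqref{trace} bounds $\eta_v$ in terms of $\eta_u$, up to a term that can be absorbed. Thus
\[
\|\eta\|_-\le C\bigl(|\mu|+\|\varpi\eta_u\|_{H^1}+\|\eta_v\|_{L^2(Z)}\bigr).
\]
Here $Z$ is the set $\{d\le T+1\}$ with the thin main part removed, and $C$ is independent of large $T$.

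On a neck put $\eta^\flat=e^{-\vartheta J_0}\eta_u$, and on an end put $\eta^\flat=\eta_u$. On a neck, $\rho e^{-\vartheta J_0}=(s-i)-tJ_0$ is annihilated by $\pd_t+J_0\pd_s$. So \eqref{adj} gives
\[
|(\pd_\vartheta+J_0\pd_\sigma)\eta^\flat|\le o(1)\bigl(|\eta_u|+|\nabla\eta_u|\bigr)
\]
on the tubes. On the boundary $\eta^\flat=\pm\eta_u$, so its normal component is $O(w|V\eta|_{1,Q})$ in $H^1$.

Since $\varpi$ decays exponentially into the tube, Hardy's inequality bounds $\|\varpi\eta^\flat\|_{L^2}$ by $C\|\varpi\nabla\eta^\flat\|_{L^2}+C_T\|\eta\|_{L^2(Z)}$. Combining this with \eqref{strip} for large $T$ and $R$, we obtain
\begin{equation}\label{adjest}
\|\eta\|_-\le C\bigl(|\mu|+\|\eta\|_{H^1(Z)}\bigr).
\end{equation}

\smallskip\noindent{\bf Passing to the limit.}
Normalize $\|\eta\|_-+|\mu|=1$ and let $R\to\infty$. The functionals $\langle\eta,E_R\,\cdot\,\rangle$ on $Y_0^\infty$ are bounded. So along a subsequence they converge weakly, and $\mu$ converges. By [Consistency], in its linearized form (see \S\ref{ss:inv}), the limit annihilates the image of $(\xi,c)\mapsto(D_\infty\xi-c,\kappa\xi)$. This map is onto on level $1$, so the limit is zero.

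Thus $\mu\to0$. Since $E_R$ fixes test sections supported in $Z$, also $\eta\rightharpoonup0$ on $Z$. But $\eta$ is bounded in $H^2(Z)$, so $\eta\to0$ in $H^1(Z)$. This contradicts \eqref{adjest}.
\end{proof}

\subsection{The Fredholm Section and Its Zero Set}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
We have seen that $\mathcal E$ is a strong bundle and that $\db$ is sc-smooth. At positive width, $\db$ is classically smooth on each level, is regularizing, and has sc-Fredholm linearizations. So it is sc-Fredholm there; see \cite{W}.

At a smooth point of width zero, passing to a slice adds the variables $a$ and imposes $n$ linear conditions. This preserves \eqref{ue} and the equality of indices in Lemma~\ref{l:index}. Hence Theorem~\ref{abstract}(c) applies.

It remains to check the regularizing property at $R=\infty$. Let $\xi$ lie on level $m$ and $F_\infty(a,\xi)$ on level $m+1$. Then $D^\xi\xi\in Y_{m+1}^\infty$, and $\xi$ is locally of level $m+1$ by classical regularity. By \eqref{sob}, the norms $|\xi|_{m+1,Q}$ are bounded. So Lemma~\ref{l:local} applies on level $m+1$ with $\zeta=\xi$, and shows that the norms $|V\xi|_{m+1,Q}$ are bounded. We may therefore use Lemma~\ref{l:global} with the truncated weights $f(d)=\delta_{m+1}\min\{d,2T'-d\}$. Letting $T'\to\infty$ gives $\xi\in X_{m+1}^\infty$.
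\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
The statements at positive width are classical, and zeros of $\db$ have finite energy.

\smallskip\noindent{\bf Solutions lie in $\cB$.}
Write an element of $\cM$ of width zero as $\exp_{x_*}\xi$. We first show that the norms $|V\xi|_{m,Q}$ are bounded. On the main component this is classical.

Along the tube of a figure eight, let $N_k=|V\xi|_{m,Q_k}$ for the piece $Q_k$ at depth $k$. In the coordinate $z'$ the width is one, so finite energy bounds all $z'$-derivatives. Hence $N_k\le Ce^{C'k}$. If $c$ is the limit of $\xi$, then $D^c(\xi-c)=(J(\xi)-J(c))V_1\xi$. Lemma~\ref{l:local}, \eqref{sob}, and \eqref{moser} now give, for any $\theta>0$ and all large $k$,
\[
N_k\le\theta\max\{N_{k-1},N_k,N_{k+1}\}+C_\theta .
\]
Take $\theta=\frac12e^{-C'-1}$. Then the finite quantity $\sup_ke^{-(C'+1)|k-k_0|}N_k$ is bounded independently of $k_0$. So $N_k$ is bounded.

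The section $D^\xi\xi=-B$ has compact support. Lemma~\ref{l:global} with truncated weights therefore shows that $\xi$ lies on every level.

\smallskip\noindent{\bf Convergence.}
In a chart, Gromov convergence to $(a,\xi)$ means that, for suitable markings, $R\to\infty$, $a^\nu\to a$, and $\sup|h|\to0$. Here $h=\xi^\nu-\zeta$ and $\zeta=E_R\xi$. Convergence in $\cB$ implies this by Theorem~\ref{abstract}(a) and \eqref{sob}.

For the converse, we write the equation for $\xi^\nu$ as
\[
D^\zeta h=-F_R(a^\nu,\zeta)+\lambda_{a^\nu}\bigl(J(\zeta+h)-J(\zeta)\bigr)V_1(\zeta+h)+B(\zeta)-B(\zeta+h).
\]
The first term tends to $0$ on each level, by continuity of $F$. To the term containing $V_1h$ we apply the last two inequalities of \eqref{moser}. The remaining terms are bounded by $C\sup_Q|h|_{m,Q}$, to which we apply \eqref{sob}. Lemma~\ref{l:global} then yields
\[
\|Vh\|_m\le o(1)+C(\theta+\sup|h|)\|Vh\|_m+C_\theta\sup|h| .
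\]
So $\|Vh\|_m\to0$. The marked quilts converge in $\cB_n$, and retracting to a slice gives convergence in $\cB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iv)]
Put $\mathfrak m(x)=\int s|dx|^2ds\,dt$ at positive width, and $\mathfrak m(x)=\int s|du|^2+\sum_ia_i\int|dx_i|^2$ at width zero. In a chart this is the integral of $\psi_a(s)$ times a quadratic expression in $V\xi$, with an additional factor $w$ on the thin part. The region $\{d\ge R/5\}$ contributes a negligible amount. So $\mathfrak m$ is lossless and admissible, as in Lemma~\ref{l:maps}.

Adding this component preserves \eqref{ue} and lowers both indices by one. Hence $(\db,\mathfrak m)$ is sc-Fredholm. Translation by $c$ changes $\mathfrak m$ by $c$ times the total energy $\int|dx|^2$, which is continuous and positive. So each orbit meets $\{\mathfrak m=0\}$ in exactly one point, and this point depends continuously on the orbit.
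\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We use two theorems on sc-Fredholm sections over tame M-polyfolds. First, near a zero at which the linearization along the boundary is onto, the zero set is a smooth manifold with boundary \cite[Ch.~3]{HWZ}. Second, a section with compact zero set has arbitrarily small sc$^+$ perturbations whose zero set is compact and cut out transversely, also along the boundary \cite[Ch.~5]{HWZ}. The second theorem requires sc-smooth bump functions, which exist because our models are Hilbert spaces. It gives (b).

For (a), work in a slice, and choose a complement $\fC\cong\R^q$ of smooth points to the image of the linearization at $r=0$. By Theorem~\ref{abstract}(c) and the proof of (ii), the section $(x,c)\mapsto\db x-E_Rc$ is sc-Fredholm. Its linearization along the boundary is onto. Let $U$ be its zero set near the given point, and put $f(x,c)=c$.
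\end{proof}

\section{Proofs}\label{s:proofs}

This section proves Theorem~\ref{abstract}. We use the Landau--Kolmogorov inequality for Banach space valued functions on an interval of fixed length:
\begin{equation}\label{LK}
\sup|g|\le\alpha\le1,\quad \sup|g^{(n)}|\le C\qquad\Longrightarrow\qquad \sup|g^{(k)}|\le C'\alpha^{1-k/n}\quad(k<n).
\end{equation}
We also use the following criterion; compare \cite{FW}.

\begin{lemma}\label{l:crit}
Let $f(q,e)$ be a map between sc-Banach spaces that depends on $q$ in a finite dimensional half space. Suppose that all derivatives $\pd_q^kD_e^jf(q,e)(h_1,\dots,h_j)$ exist and are jointly continuous from level $m+k$ to level $m$, for all $m\geq 1$. Then $f$ is sc-smooth.
\end{lemma}

\begin{proof}
The inclusion of level $m+1$ into level $m$ is compact. So joint continuity makes $Df$ norm continuous as an operator from level $m+1$ to level $m$, and hence $f$ is sc$^1$. The tangent map $Tf=(f,\ \pd_qf\,\dot q+D_ef\,\dot e)$ again satisfies the hypothesis, because its base point lies one level higher than $\dot e$. The claim follows by induction.
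\end{proof}

\subsection{The Retraction}

Choose $0=\mu_0<\mu_1<\dots$, all less than half the rate in [Approximate Inverses]. The ambient space $\X$ consists of the sequences $e=(e_\infty,(e_\nu))$, indexed by the integers $\nu\ge R_0$, with $e_\infty\in X^\infty$ and $e_\nu\in X$. Its norms are
\[
\|e\|_m^2=\|e_\infty\|^2_{\infty,m}+\sum_\nu\bigl(\|e_\nu\|_{\nu,m}^2+e^{2\mu_m\nu}\|e_\nu\|_{\nu,0}^2\bigr).
\]
By H\"older's inequality, $\X$ satisfies [Interpolation]. On a bounded set of level $m+1$, the tails of these sequences are uniformly small on level $0$, and hence on level $m$. So the inclusions are compact. Finite sequences of smooth points are dense. Thus $\X$ is an sc-Hilbert space.

Let $\chi_\nu(R)$ be the integer translates of a bump function supported in $(-1,1)$, with $\sum\chi_\nu^2=1$. For $R>R_0+1$ define
\[
\oplus_Re=E_Re_\infty+\sum_\nu\chi_\nu(R)e_\nu,\qquad
\iota_Rx=\bigl(P_Rx,\ (\chi_\nu(R)(x-E_RP_Rx))_\nu\bigr),
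\]
and put $\oplus_\infty e=e_\infty$ and $\iota_\infty x=(x,0)$. Then $\oplus_R\iota_R=1$. So $\pi_r:=\iota_R\oplus_R$ is a projection, whose image we identify with $X^R$.

By \eqref{LK}, every $R$-derivative of $1-E_RP_R$ is $O(e^{-\mu_mR})$ from level $1$ to level $0$. Together with [Slow Variation], this shows that $\oplus_R$, $\iota_R$, and all their $R$-derivatives are uniformly bounded on each level.

\subsection{Scale Smoothness}

Let $F$ be admissible. Put $\tilde F_R=\iota_RF_R\oplus_R$ and $H_R=\tilde F_R-\tilde F_\infty$, on a small neighbourhood of $(x_0,0)$.

\smallskip\noindent{\bf Claim.}
\emph{For $m\ge1$, the derivative $\pd^{k,l,j}H$ is negligible from level $m+l+\max\{k,1\}$ to level $m$.}

Let $e$ be bounded on level $1$, and write $\approx$ for equality up to a term that is negligible on level $0$. The weight $e^{\mu_1\nu}$ gives $\oplus_Re\approx E_Re_\infty$. [Uniform Bounds] and [Consistency] then give
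\[
F_R(p,\oplus_Re)\approx F_R(p,E_Re_\infty)\approx E_RF_\infty(p,e_\infty).
\]
By [Approximate Inverses], $\iota_RE_Ry\approx(y,0)$ for $y$ bounded on level $1$. So $H$ is negligible from level $1$ to level $0$.

Now apply \eqref{LK} with $n=2$ repeatedly, in the variables $R$, $p$, and $e$. This shows that $\pd^{k,l,j}H$ is negligible from level $k+l+1$ to level $0$.

Finally, take arguments as in the claim and expand $\pd^{k,l,j}H$ by the chain rule. A term in which no $\pd_R$ falls on $F$ is bounded on level $m+1$. By [Dependence on $R$], every other term is either bounded on level $m+1$ or negligible on level $m$. The sum of the terms that are bounded on level $m+1$ is therefore negligible on level $0$. By interpolation it is negligible on level $m$, which proves the claim.

\begin{proof}[Proof of Theorem~\ref{abstract}(a), (b)]
We verify the hypothesis of Lemma~\ref{l:crit} for $\tilde F$, with $q=(r,p)$. It holds for $r>0$ by [Uniform Bounds].

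Consider first the derivatives with $k=0$. They are uniformly Lipschitz in $(e,h_1,\dots,h_j)$ on bounded sets, from level $m+l$ to level $m$. On smooth arguments they converge to those of $\tilde F_\infty$, by the claim. By density they are jointly continuous at $r=0$.

Since $\pd_r=-R^2\pd_R$, the claim shows that all derivatives involving $r$ tend to $0$ as $r\to0$, uniformly on bounded sets. By the mean value theorem they exist and vanish at $r=0$. So $\tilde F$ is sc-smooth.

For $F=\mathrm{id}$ this says that $\pi_r$ is a splicing. For general $F$ it is (b). Over $r>0$, the maps $\iota_R$ and $\oplus_R$ identify the retract sc-smoothly with the product. The convergence criterion in (a) follows from the continuity of $\pi$ and the identities
\[
x-E_Rx_0=\oplus_R\bigl(\iota_Rx-(x_0,0)\bigr),\qquad \iota_Rx-\pi_r(x_0,0)=\iota_R(x-E_Rx_0).\qedhere
\]
\end{proof}

\subsection{Uniform Inverses}\label{ss:inv}

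We turn to (c). Applying \eqref{LK} to [Consistency] shows that $D_RE_R-E_RD_\infty$ is negligible from level $1$ to level $0$. So $D_R$ is itself a lossless admissible family. Its index is constant for finite $R$ by continuity.

Apply \eqref{ue} to $E_Rx$ for smooth $x$ and let $R\to\infty$. By [Interpolation] and [Approximate Inverses], this gives \eqref{ue} for $D_\infty$. Hence on level $1$ the operator $D_\infty$ has closed image and a kernel of finite dimension $q$.

Choose a bounded linear map $\kappa:X_0^\infty\to\R^q$ that restricts to an isomorphism on this kernel. Let $\fC$ be any finite dimensional space of smooth points that meets the image only in $0$. Put
\[
\hat D_R:X^R\oplus\fC\to Y^R\oplus\R^q,\qquad (x,c)\mapsto(D_Rx-E_Rc,\ \kappa P_Rx).
\]

\smallskip\noindent{\bf Claim.}
\emph{For large $R$, the operators $\hat D_R$ are uniformly bounded below on level $1$.}

Otherwise there are $R\to\infty$ and unit vectors $(x,c)$ with $\hat D_R(x,c)\to0$ on level $1$. By [Approximate Inverses], $\hat D_\infty(P_Rx,c)\to0$ on level $0$. A subsequence of $(P_Rx,c)$ converges weakly on level $1$ and strongly on level $0$. Its limit lies in $\ker\hat D_\infty=0$. So $c\to0$ and $\|x\|_0\le C\|P_Rx\|_0+o(1)\to0$. Then \eqref{ue} gives $\|x\|_1\to0$, a contradiction.

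\smallskip
The claim implies $\ind D_R+\dim\fC-q\le0$. Since $\fC$ was arbitrary and smooth points are dense, $D_\infty$ is Fredholm with $\ind D_\infty\ge\ind D_R$.

Now assume that the indices are equal, and let $\fC$ be a complement of the image. Then $\hat D_R$ has index $0$, so it is invertible on level $1$ for large $R$. For finite $R$ it is sc-Fredholm, and hence invertible on each level $m\geq 1$. On level $m$ the inverses $Q_R$ are uniformly bounded: by \eqref{ue} for large $R$, and by continuity on the remaining compact interval. For $y$ on level $m$, weak limits of $P_RQ_RE_Ry$ are preimages of $y$ under $\hat D_\infty$. So $\hat D_\infty$ is also invertible on each level $m\geq 1$.

The inverses are sc-smooth. To see this, let $T_r=\iota_R\hat D_R\oplus_R$ and $U_r=\iota_RQ_R\oplus_R$, and let $\pi_r,\pi_r^*$ be the splicings of the source and target of $\hat D$. Then
\[
U_r-U_{r'}=U_r(T_{r'}-T_r)U_{r'}+U_r(\pi_r^*-\pi_{r'}^*)+(\pi_r-\pi_{r'})U_{r'}.
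\]
So $U$ is strongly continuous on each level, and $\pd_rU=-U(\pd_rT)U+U\pd_r\pi^*+(\pd_r\pi)U$ from level $m+1$ to level $m$. Since $T,\pi,\pi^*$ satisfy the hypothesis of Lemma~\ref{l:crit}, so does $U$, by induction.

\subsection{Filling and Contraction}

It remains to extend the equation to the ambient space. We choose charts in which base and bundle are cut out by the same projection. The identity map on its kernel then serves as the filling.

\begin{proof}[Proof of Theorem~\ref{abstract}(c)]
Let $W^R=\ker(\kappa P_R)\subset X^R$. For $k\in\R^q$, let $j_Rk$ be the $X$-component of $Q_R(0,k)$. Then $\kappa P_Rj_R=1$, so $X^R=j_R\R^q\oplus W^R$. Moreover, $y\mapsto Q_R(y,0)$ is an isomorphism $Y^R\to W^R\oplus\fC$.

On the sc-subspace $\W=\{e\in\X:\kappa e_\infty=0\}$, the maps
\[
\pi_r'=\iota_R(1-j_R\kappa P_R)\oplus_R
\]
form a splicing with image $\iota_RW^R$. As chart for the base we use
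\[
(r,k,w)\mapsto x(r,k,w):=E_Rx_0+j_Rk+\oplus_Rw,\qquad \pi_r'w=w .
\]
As chart for the bundle we use $y\mapsto(\iota_R\oplus1)Q_R(y,0)\in\pi_r'\W\oplus\fC$. Both charts and their inverses are sc-smooth. The second is strong, because it is linear and depends only on $r$.

Let $f=(f_W,f_\fC)$ be the section in these charts, and define
\[
g(r,k,w)=f(r,k,\pi_r'w)+\bigl((1-\pi_r')w,\ 0\bigr).
\]
The component of $g$ complementary to the bundle is $(1-\pi_r')w$. It vanishes exactly on the retract, and its linearization at $0$ is the identity on $\ker\pi_0'$. So $g$ is a filled version of $f$.

The section $s(r,k,w)=f(r,0,0)$ is a smooth function of $r$ into every level, so it is sc$^+$. We have $g-s=(w-B,\ A)$, where $A$ takes values in $\fC$ and
\[
B(r,k,w)=\pi_r'w-f_W(r,k,\pi_r'w)+f_W(r,0,0).
\]
On $W^R$ we have $Q_R(D_R\,\cdot\,,0)=(\mathrm{id},0)$. Hence, with $x=x(r,k,\pi_r'w)$,
\[
D_wB\,h=\iota_R\pr_WQ_R\Bigl(\bigl(DF_R(E_Rx_0)-DF_R(x)\bigr)\oplus_R\pi_r'h,\ 0\Bigr).
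\]
Since $F$ is lossless, $D^2F_R$ is uniformly bounded on bounded sets of each level. So near $0$ the operator $D_wB$ has norm at most $C_m(|k|+\|w\|_m)$ on level $m$. This is the required contraction property, and $F$ is an sc-Fredholm germ.
\end{proof}

\end{document}
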